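\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The cocycle Perron-Frobenius theorem from a single limit]{The cocycle Perron-Frobenius theorem from a single limit of rank-one projections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a cocycle of bounded operators preserves a cone in a Banach space and, with positive probability, maps it to a set of finite projective diameter. Horan's cocycle Perron-Frobenius theorem then provides a one-dimensional leading space and an explicit gap below the top Lyapunov exponent. We give a short proof of the whole theorem, with the same gap and under both of its measurability hypotheses. The leading vector and the leading functional are not constructed separately. Instead, the projection onto the leading space is obtained as one operator norm limit of explicit rank-one projections. These already satisfy the equivariance relation at finite times, and one order inequality gives both their convergence and the gap.
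\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Consider bounded operators $L(1,\omega)$ on a real Banach space $X$, driven by an invertible ergodic transformation $\sigma$ of a probability space $(\Omega,\cB,\mu)$, and form the products
\[ L(n,\omega) = L(1,\sigma^{n-1}\omega)\cdots L(1,\omega). \]
Is there a single direction of fastest growth? How much more slowly do the complementary directions grow? For transfer operators of random maps, these are questions about the random invariant density and the rate of mixing. For powers of a primitive matrix they are settled by the Perron-Frobenius theorem, and positivity remains the natural hypothesis in general.

In 1957, Birkhoff \cite{birkhoff} showed that an operator mapping a cone to a subset of projective diameter $\Delta$ contracts the projective metric by the factor $\tanh(\Delta/4)$. In 1963, Hopf \cite{hopf} found a linear counterpart for oscillations. In the 1990s, projective contraction was applied to random positive matrices by Arnold, Gundlach and Demetrius \cite{agd} and Hennion \cite{hennion}, and to transfer operators by Liverani \cite{liverani} and Buzzi \cite{buzzi}. In 2013, Mierczy\'nski and Shen \cite{ms} proved exponential separation in separable ordered Banach spaces, under focusing conditions on the cocycle and its dual. In 2019, Horan \cite{horan} proved the following theorem, which needs contraction only on a set of positive measure and allows non-separable spaces. The terminology and the complete statement, Theorem \ref{thm:pf}, are in Section \ref{sect:pf}.

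\begin{thmA}[Horan]
Let $L$ be a strongly measurable or $\mu$-continuous cocycle that preserves a nice cone $\cC$, with $\log^+\norm{L(1,\cdot)}$ integrable. Assume that $\diam_\theta(L(k_P,\omega)\cC)\le D_P$ for all $\omega$ in a set $G_P$ of positive measure. Then, almost everywhere:
\begin{enumerate}
\item There is a measurable equivariant splitting $X=\R v(\omega)\oplus\ker\eta(\omega,\cdot)$, and $v(\omega)$ realizes the top Lyapunov exponent $\lambda_1$.
\item If $\lambda_1>-\infty$, the growth rate on $\ker\eta(\omega,\cdot)$, and with it the second Lyapunov exponent $\lambda_2$, is at most
\[ \lambda_1+\frac{\mu(G_P)}{k_P}\log\tanh\frac{D_P}{4}<\lambda_1. \]
\end{enumerate}
\end{thmA}

The proof in \cite{horan} has several stages. First $v$ is found as the limit of a projectively Cauchy sequence. Then $\eta$ is defined on the cone as the common limit of two nonlinear functionals, shown to be additive, extended to $X$, and shown to be bounded. Its $\mu$-continuity is proved in an auxiliary space of homogeneous functions, and temperedness is derived from estimates on entry times. The vector and the functional also come from separate limits in \cite{ms} and in the later related theorems of Movassagh and Schenker \cite{movassagh} and Climenhaga and Hemenway \cite{climenhaga}.

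Our approach is to construct the projection $\pi_\omega=\eta(\omega,\cdot)v(\omega)$ directly. For any vector $e\in\cC$ and any strictly positive functional $f$, we show that
\begin{equation}
\label{eq:formula}
\pi_\omega=\lim_{n\to\infty}\frac{f\big(L(n,\omega)\,\cdot\,\big)}{f\big(L(2n,\sigma^{-n}\omega)e\big)}\;L(n,\sigma^{-n}\omega)e
\end{equation}
in operator norm. Each term on the right is a rank-one projection that is an explicit function of finitely many of the operators. The limit is therefore bounded, linear and measurable with no further estimates, and its equivariance comes from an algebraic identity between the terms. The inequality that proves convergence, used once more with $v$ and $\eta$ in place of $e$ and $f$, gives the gap and identifies $\lambda_1$. None of the stages listed above is needed.

We quote only the Hahn-Banach and Banach-Steinhaus theorems, the pointwise ergodic theorem, and routine facts about measurability. In particular, we use no lemma from \cite{horan} and no multiplicative or subadditive ergodic theorem, and we prove the contraction estimate that we need.

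Several ingredients are old. Lemma \ref{lem:hopf} is Hopf's inequality; elementary proofs go back to Bauer \cite{bauer} and Eveson and Nussbaum \cite{en}, and we claim no novelty for the computation. Lemma \ref{lem:norm} is a standard fact about ordered Banach spaces, usually obtained from the bounded decomposition property (see \cite{ando}). Lemma \ref{lem:tempered} is a familiar device in smooth ergodic theory (see \cite{mane}). The terms in \eqref{eq:formula} are analogues of finite-volume Gibbs states with boundary conditions $e$ and $f$, as in one-dimensional statistical mechanics \cite{ruelle}. Our contribution is the reduction of the entire theorem to this one limit.

Section \ref{sect:pf} sets up cones and measurability, states the theorem in full, and proves it. The appendix contains the lemma on temperedness. We do not revisit the applications to paired tent maps in \cite{horan}, which use the theorem only through its statement.

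\section{The Cocycle Perron-Frobenius Theorem}
\label{sect:pf}

We begin with the estimates for individual operators. Randomness enters only afterwards, through a count of visits to $G_P$.

\subsection{Background on Cones and Measurability}
\label{subsect:background}

\begin{defn}
\label{defn:cone}
A subset $\cC$ of a real Banach space $X$ is a \emph{nice cone} if:
\begin{itemize}
\item it is closed under addition and under multiplication by positive scalars, and $0\notin\cC$ (so $\cC\cap-\cC=\emptyset$);
\item $\cC\cup\{0\}$ is closed and $\cC-\cC=X$;
\item for some $D\geq1$, $\pm x\preceq y$ implies $\norm{x}\le D\norm{y}$.
\end{itemize}
Here $x\preceq y$ means $y-x\in\cC\cup\{0\}$, and $\pm x\preceq y$ means that both inequalities hold. We call $A\in\cB(X)$ \emph{positive} if $A\cC\subset\cC$. We write $\cC^*$ for the set of \emph{strictly positive} functionals, that is, those $g\in X^*$ with $g>0$ on $\cC$.
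\end{defn}

The projective distance between $p,q\in\cC$ is
\[ \theta(p,q)=\log\frac{\inf\{b\ge0 : q\preceq bp\}}{\sup\{a\ge0 : ap\preceq q\}}\in[0,\infty]. \]
Since $\cC\cup\{0\}$ is closed, $\theta(p,q)\le\Delta<\infty$ means that
\begin{equation}
\label{eq:theta}
sp\preceq q\preceq se^{\Delta}p\quad\text{for some }s>0.
\end{equation}
This is all that we need to know about $\theta$.

\begin{defn}
Let $t>0$. A positive operator $A$ is \emph{$t$-contracting} if, whenever $u\in\cC$ and $\pm x\preceq u$, there is $c\in\R$ with $\pm(Ax-cAu)\preceq tAu$.
\end{defn}

This property is retained when $t$ is increased. Every positive operator is $1$-contracting, with $c=0$. If $A$ is $t$-contracting and $A'$ is $t'$-contracting, then $A'A$ is $tt'$-contracting: apply the definition for $A'$ to the vectors $Ax-cAu$ and $tAu$.

\begin{lem}[Hopf]
\label{lem:hopf}
If $A$ is positive and $\diam_\theta(A\cC)\le\Delta$, where $0<\Delta<\infty$, then $A$ is $\tanh(\Delta/4)$-contracting.
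\end{lem}

\begin{proof}
Let $\pm x\preceq u$. If $x=\pm u$, take $c=\pm1$. Otherwise $p=u+x$ and $q=u-x$ lie in $\cC$, so $sAp\preceq Aq\preceq se^\Delta Ap$ for some $s>0$. Adding $Ap$ and using $p+q=2u$ gives
\[ \frac{2}{1+se^\Delta}\,Au\;\preceq\;Ax+Au\;\preceq\;\frac{2}{1+s}\,Au. \]
Let $c+1$ be the midpoint of the two coefficients. Since $s^{-1}+se^\Delta\ge2e^{\Delta/2}$, its distance to each of them is
\[ \frac1{1+s}-\frac1{1+se^\Delta}=\frac{e^\Delta-1}{1+e^\Delta+s^{-1}+se^\Delta}\le\frac{e^\Delta-1}{(1+e^{\Delta/2})^2}=\tanh\frac\Delta4. \qedhere \]
\end{proof}

For $p\in\cC$ and $g\in\cC^*$, define the positive rank-one projection
\[ \Pi(p,g)x=\frac{g(x)}{g(p)}\,p. \]
If $A$ is positive, then $g\circ A\in\cC^*$ and
\begin{equation}
\label{eq:shift}
A\,\Pi(p,g\circ A)=\Pi(Ap,g)\,A,
\end{equation}
because both sides send $x$ to $\frac{g(Ax)}{g(Ap)}Ap$. For positive operators $S,T$ and $\rho>1$, we write $S\asymp_\rho T$ if $Sx\preceq\rho Tx$ and $Tx\preceq\rho Sx$ for all $x\in\cC$. The next proposition contains the two comparisons on which the proof rests.

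\begin{prop}
\label{prop:compare}
Let $A$ and $B$ be $t$-contracting with $t\le1/4$, and put $\rho=1+8t$. For all $p,q\in\cC$ and $g,h\in\cC^*$,
\begin{gather}
A\asymp_\rho A\,\Pi(p,g\circ A), \label{eq:one}\\
\Pi(Bp,g\circ A)\asymp_{\rho^2}\Pi(Bq,h\circ A). \label{eq:two}
\end{gather}
\end{prop}

\begin{proof}
Both follow from the inequality
\begin{equation}
\label{eq:key}
\frac{Ap}{g(Ap)}\preceq\rho\,\frac{Aq}{g(Aq)}\qquad(p,q\in\cC,\ g\in\cC^*).
\end{equation}
To prove it, rescale $p$ and $q$ so that $g(Ap)=g(Aq)=1$. As $\pm(p-q)\preceq p+q$, there is $c$ with
\[ \pm\big(Ap-Aq-c(Ap+Aq)\big)\preceq t(Ap+Aq). \]
Applying $g$ shows that $\abs{c}\le t$. Hence $Ap-Aq\preceq2t(Ap+Aq)$, which gives \eqref{eq:key} because $(1+2t)/(1-2t)\le1+8t$.

The relation \eqref{eq:one} is \eqref{eq:key} for the pairs $(x,p)$ and $(p,x)$, with $x\in\cC$. For \eqref{eq:two}, write \eqref{eq:key} for the pair $(x,Bp)$ and the functional $h$, and apply $g$ to both sides. This gives the first inequality in
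\[ \frac{g(Ax)}{g(ABp)}\,Bp\;\preceq\;\rho\,\frac{h(Ax)}{h(ABp)}\,Bp\;\preceq\;\rho^2\,\frac{h(Ax)}{h(ABq)}\,Bq. \]
The second is \eqref{eq:key} for the operator $B$ and the functional $h\circ A$. Exchanging $(p,g)$ and $(q,h)$ finishes the proof.
\end{proof}

\begin{lem}
\label{lem:norm}
There is a constant $K$, depending only on $X$ and $\cC$, such that $S\asymp_\rho T$ implies $\norm{S-T}\le K(\rho-1)\norm{T}$.
\end{lem}

\begin{proof}
For $x\in\cC$ we have $\pm(S-T)x\preceq(\rho-1)Tx$, and therefore $\norm{(S-T)x}\le D(\rho-1)\norm{T}\norm{x}$. So the family of all operators $(S-T)/((\rho-1)\norm{T})$ with $S\asymp_\rho T$ and $\rho>1$ is bounded at each point of $\cC$, hence at each point of $\cC-\cC=X$. Apply the Banach-Steinhaus theorem.
\end{proof}

We turn to measurability. There are two settings, and $\sigma$ is invertible, measure-preserving and ergodic in both.

\begin{defn}
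\label{defn:meas}
\leavevmode
\begin{enumerate}
\item The cocycle is \emph{strongly measurable} if $X$ is separable and $L(1,\cdot)$ is strongly measurable, meaning Borel for the topology of pointwise convergence on $X$.
\item The cocycle is \emph{$\mu$-continuous} if $\Omega$ is a Borel subset of a Polish space, $\mu$ is a Borel measure, $\sigma$ is a homeomorphism, and $L(1,\cdot)$ is $\mu$-continuous for the operator norm. A map is $\mu$-continuous if it is continuous on each member of an increasing sequence of compact sets whose union has full measure.
\end{enumerate}
\end{defn}

We use the following standard facts. In the first setting, an operator-valued map $T$ is strongly measurable if and only if $\omega\mapsto T(\omega)x$ is measurable for each $x$. In that case $\norm{T(\omega)}$ is measurable, and so is $T(\omega)x(\omega)$ for every measurable $x(\cdot)$ \cite[Appendix A]{gtq}. In the second setting, Lusin's theorem \cite[Theorem 17.12]{kechris} shows that a map into a metric space is $\mu$-continuous if and only if, off a null set, it is Borel with separable range. Such maps are thus preserved by composition with $\sigma^{\pm1}$, by continuous operations, and by pointwise limits.

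The Grassmannian of closed subspaces of $X$ carries the Hausdorff distance $d$ between unit balls. For unit vectors $v,w$ and bounded projections $P,Q$,
\begin{equation}
\label{eq:grass}
d(\R v,\R w)\le\norm{v-w},\qquad d(PX,QX)\le2\norm{P-Q}.
\end{equation}
The first bound is clear. For the second, a point $y$ of the unit ball of $PX$ is within $\norm{P-Q}$ of $Qy$, which is then within $\norm{P-Q}$ of the unit ball of $QX$.

Finally, a function $F>0$ on $\Omega$ is \emph{tempered} if $\frac1n\log F(\sigma^n\omega)\to0$ as $n\to\pm\infty$.

\subsection{Statement of the Theorem}
\label{subsect:statement}

The following is the full statement from \cite[Section 2.2]{horan}.

\begin{thm}
\label{thm:pf}
Let $L$ be a strongly measurable or $\mu$-continuous cocycle with $\log^+\norm{L(1,\cdot)}\in L^1(\mu)$, and let every $L(1,\omega)$ be positive for a nice cone $\cC$. Assume that $\mu(G_P)>0$, $k_P\geq1$, $0<D_P<\infty$, and
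\[ \diam_\theta\big(L(k_P,\omega)\cC\big)\le D_P\qquad(\omega\in G_P). \]
Then the following hold on an invariant set $\tilde\Omega$ of full measure.
\begin{enumerate}
\item\label{pf-v} There is exactly one function $v:\tilde\Omega\to\cC$ with $\norm{v(\omega)}=1$ and
\[ L(1,\omega)v(\omega)=\phi(\omega)v(\sigma\omega) \]
for some $\phi>0$. The function $\phi$ is measurable and $\log^+\phi\in L^1(\mu)$.

\item\label{pf-eta} There are functionals $\eta(\omega,\cdot)\in\cC^*$ with $\eta(\omega,v(\omega))=1$ and
\[ \eta(\sigma\omega,L(1,\omega)x)=\phi(\omega)\eta(\omega,x)\qquad(x\in X). \]
Hence $X=\R v(\omega)\oplus\ker\eta(\omega,\cdot)$ is an equivariant splitting, with bounded projection $\pi_\omega=\eta(\omega,\cdot)v(\omega)$ onto the first summand.

\item\label{pf-meas} In the strongly measurable case, $v$ and $\R v$ are measurable, and $\eta$, $\pi$ and $I-\pi$ are strongly measurable. In the $\mu$-continuous case, $v$, $\eta$, $\pi$ and $I-\pi$ are $\mu$-continuous in norm, and $\R v$ and $\ker\eta$ are $\mu$-continuous in the Grassmannian.

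\item\label{pf-le} Put $\phi_n(\omega)=\prod_{i=0}^{n-1}\phi(\sigma^i\omega)=\norm{L(n,\omega)v(\omega)}$. Then
\[ \lambda_1:=\lim_{n\to\infty}\frac1n\log\norm{L(n,\omega)}=\lim_{n\to\infty}\frac1n\log\phi_n(\omega)=\int\log\phi\,d\mu\in[-\infty,\infty), \]
and
\[ \limsup_{n\to\infty}\frac1n\log\frac{\norm{L(n,\omega)|_{\ker\eta(\omega,\cdot)}}}{\phi_n(\omega)}\le\frac{\mu(G_P)}{k_P}\log\tanh\frac{D_P}4<0. \]
If $\lambda_1>-\infty$, then $\lambda_1$ has multiplicity one, and $\norm{\pi_\omega}$ and $\norm{I-\pi_\omega}$ are tempered.
\end{enumerate}
\end{thm}

The assertion about $\norm{I-\pi_\omega}$ presupposes $\dim X\ge2$, since otherwise $I-\pi_\omega=0$.

\subsection{Proof of Theorem \ref{thm:pf}}
\label{subsect:proof}

Fix $e\in\cC$. We also need one element $f$ of $\cC^*$. Take $A=L(k_P,\omega_0)$ with $\omega_0\in G_P$. Separating $-Ae$ from the closed convex cone $\cC\cup\{0\}$ gives $f_0\in X^*$ with $f_0\ge0$ on $\cC$ and $f_0(Ae)>0$. By \eqref{eq:theta}, every vector of $A\cC$ dominates a positive multiple of $Ae$, so $f=f_0\circ A\in\cC^*$.

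Set
\[ \tau=\tanh\frac{D_P}{4},\quad N_n(\omega)=\#\{0\le i\le n-k_P:\sigma^i\omega\in G_P\},\quad t_n(\omega)=\tau^{N_n(\omega)/k_P}. \]

\begin{lem}
\label{lem:count}
The operator $L(n,\omega)$ is $t_n(\omega)$-contracting. For almost every $\omega$, both $\frac1n\log t_n(\omega)$ and $\frac1n\log t_n(\sigma^{-n}\omega)$ tend to $\frac{\mu(G_P)}{k_P}\log\tau<0$.
\end{lem}

\begin{proof}
At least $N_n(\omega)/k_P$ of the times $i$ counted by $N_n(\omega)$ lie in one residue class modulo $k_P$. The corresponding blocks $L(k_P,\sigma^i\omega)$ of the product $L(n,\omega)$ do not overlap, and each is $\tau$-contracting by Lemma \ref{lem:hopf}. The other factors are $1$-contracting. The limits follow from the ergodic theorem for $\sigma$ and for $\sigma^{-1}$.
\end{proof}

Let $\tilde\Omega$ be an invariant set of full measure on which these limits hold. We will remove finitely many further invariant null sets from it without comment. For $\omega\in\tilde\Omega$, consider the sets of projections
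\[ \cP_n(\omega)=\big\{\Pi\big(L(n,\sigma^{-n}\omega)p,\ g\circ L(n,\omega)\big):p\in\cC,\ g\in\cC^*\big\}. \]
They decrease as $n$ grows, because the two extra operators can be absorbed into $p$ and $g$. The choice $(p,g)=(e,f)$ gives the $n$-th term of \eqref{eq:formula}.

\begin{prop}
\label{prop:limit}
For each $\omega\in\tilde\Omega$ there is a positive rank-one projection $\pi_\omega$ such that every sequence $P_n\in\cP_n(\omega)$ converges to $\pi_\omega$ in norm. Moreover,
\begin{equation}
\label{eq:equiv}
L(1,\omega)\pi_\omega=\pi_{\sigma\omega}L(1,\omega).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:count} and \eqref{eq:two}, there are numbers $\rho_n\to1$ such that, for large $n$, any $P,P'\in\cP_n(\omega)$ satisfy $P\asymp_{\rho_n}P'$. Lemma \ref{lem:norm} gives
\[ \norm{P-P'}\le K(\rho_n-1)\norm{P'}. \]
Thus the nested sets $\cP_n(\omega)$ are eventually bounded, and then the same inequality shows that their norm diameters tend to $0$. So all sequences $P_n\in\cP_n(\omega)$ have a common limit $\pi_\omega$. It is a projection of rank at most one, since both properties survive norm limits. For a fixed large $n$ and $x\in\cC$, letting $m\to\infty$ in $P_nx\preceq\rho_nP_mx$ shows that $\pi_\omega x\in\cC$.

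Finally, \eqref{eq:shift} gives
\begin{multline*}
L(1,\omega)\,\Pi\big(L(n,\sigma^{-n}\omega)e,\ f\circ L(n+1,\omega)\big)\\
=\Pi\big(L(n+1,\sigma^{-n}\omega)e,\ f\circ L(n,\sigma\omega)\big)\,L(1,\omega).
\end{multline*}
The projection on the left is in $\cP_n(\omega)$ and the one on the right is in $\cP_n(\sigma\omega)$. Letting $n\to\infty$ proves \eqref{eq:equiv}.
\end{proof}

The four parts of the theorem can now be read off from $\pi_\omega$.

\begin{proof}[Proof of Theorem \ref{thm:pf}(\ref{pf-v}) and (\ref{pf-eta})]
Define
\begin{equation}
\label{eq:defs}
v(\omega)=\frac{\pi_\omega e}{\norm{\pi_\omega e}},\qquad \eta(\omega,\cdot)=\frac{f\circ\pi_\omega}{f(v(\omega))},\qquad \phi(\omega)=\norm{L(1,\omega)v(\omega)}.
\end{equation}
As $\pi_\omega$ is a positive rank-one projection, we have $v(\omega)\in\cC$, $\eta(\omega,\cdot)\in\cC^*$, $\eta(\omega,v(\omega))=1$ and $\pi_\omega=\eta(\omega,\cdot)v(\omega)$. Evaluating \eqref{eq:equiv} at $v(\omega)$ gives the equation for $v$, and then evaluating it at any $x$ gives the equation for $\eta$. Also $0<\phi\le\norm{L(1,\cdot)}$; the measurability of $\phi$ is checked with part (\ref{pf-meas}).

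If $w$ is another function as in (\ref{pf-v}), then $w(\omega)\in L(n,\sigma^{-n}\omega)\cC$ for all $n$. The projections $\Pi(w(\omega),f\circ L(n,\omega))$ belong to $\cP_n(\omega)$ and fix $w(\omega)$. Hence so does their limit $\pi_\omega$, and $w(\omega)=v(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pf}(\ref{pf-meas})]
By the facts following Definition \ref{defn:meas}, each term of \eqref{eq:formula} is strongly measurable in the first setting and $\mu$-continuous in the second. The same is then true of the limit $\pi$. The formulas \eqref{eq:defs} transfer this to $v$, $\eta$ and $\phi$. The statements about $\R v$ and $\ker\eta=(I-\pi)X$ follow from \eqref{eq:grass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pf}(\ref{pf-le})]
Apply \eqref{eq:one} with $A=L(n,\omega)$, $p=v(\omega)$ and $g=\eta(\sigma^n\omega,\cdot)$. Here $g\circ A=\phi_n(\omega)\eta(\omega,\cdot)$, so $\Pi(p,g\circ A)=\pi_\omega$. Since $\norm{L(n,\omega)\pi_\omega}=\phi_n(\omega)\norm{\pi_\omega}$, Lemma \ref{lem:norm} gives
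\begin{equation}
\label{eq:rate}
\norm{L(n,\omega)-L(n,\omega)\pi_\omega}\le8K\,t_n(\omega)\,\phi_n(\omega)\norm{\pi_\omega}
\end{equation}
as soon as $t_n(\omega)\le1/4$. Restricting to $\ker\eta(\omega,\cdot)$ and using Lemma \ref{lem:count}, we obtain the stated gap.

The estimate \eqref{eq:rate} also shows that
\[ \frac{\norm{L(n,\omega)}}{\phi_n(\omega)}\to\norm{\pi_\omega}\geq 1,\qquad \frac{\norm{L(n,\omega)x}}{\phi_n(\omega)}\to\abs{\eta(\omega,x)}\quad(x\in X). \]
Since $\log^+\phi$ is integrable, the ergodic theorem gives $\frac1n\log\phi_n\to\int\log\phi\,d\mu$. This proves the formula for $\lambda_1$, and shows that every vector outside $\ker\eta(\omega,\cdot)$ has exponent $\lambda_1$.

Suppose that $\lambda_1>-\infty$, so that $\log\phi\in L^1(\mu)$. The gap then shows that $\lambda_1$ has multiplicity one, and gives the bound on $\lambda_2$ in Theorem A. Let $\psi(\omega)=\log\norm{\pi_\omega}=\log\norm{\eta(\omega,\cdot)}$. Taking norms in the equation for $\eta$ yields
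\[ \psi-\psi\circ\sigma\le\log^+\norm{L(1,\cdot)}-\log\phi\in L^1(\mu). \]
By Lemma \ref{lem:tempered}, $\norm{\pi_\omega}$ is tempered. So is $\norm{I-\pi_\omega}$, which lies between $1$ and $2\norm{\pi_\omega}$.
\end{proof}

\appendix

\section{A lemma from ergodic theory}
\label{append:erg}

\begin{lem}
\label{lem:tempered}
Let $\sigma$ be an invertible probability-preserving transformation and let $\psi:\Omega\to\R$ be measurable, with $(\psi-\psi\circ\sigma)^+$ integrable. Then $\psi(\sigma^n\omega)/n\to0$ as $n\to\pm\infty$, for almost every $\omega$.
\end{lem}

\begin{proof}
The forward and backward ergodic averages of $\psi-\psi\circ\sigma$ telescope to $(\psi-\psi\circ\sigma^n)/n$ and $(\psi\circ\sigma^{-n}-\psi)/n$. By the ergodic theorem, both converge almost everywhere in $[-\infty,\infty)$. Both also converge to $0$ in measure, because $\psi\circ\sigma^{\pm n}$ has the same distribution as $\psi$. The almost everywhere limits are therefore $0$.
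\end{proof}

\end{document}
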